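\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[2]{\medskip\underline{\it Step #1.}\ ({\it #2.})\quad}

\begin{document}
\title[The square spring lattice at its instability]
{Shear modulus and rhombic order of the square spring lattice at its mechanical instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao, Souslov, Mendoza and Lubensky studied the square lattice of springs with weak quartic springs on the diagonals, whose harmonic constant $\kappa$ passes through zero. From approximate calculations and simulations they predicted that thermal fluctuations produce a shear modulus of order $T^{2/3}$, and that for $\kappa<0$ they select a rhombic phase among the zigzag ground states. We prove both predictions in the low temperature scaling limit, with the thermodynamic limit taken first. In the window $\kappa=O(T^{2/3})$ the free energy has a term of order $T^{4/3}$, whose coefficient is the ground state energy of two quantum anharmonic chains coupled by a mean field. This coefficient has a finite shear modulus on a range of $\kappa$ that includes negative values. For more negative $\kappa$ it has a spontaneous shear. The order of the transition is not determined.
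\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior, for large $L$ and small temperature $T$, of the partition function
\begin{equation}\label{1.1}
Z_L=\int e^{-H_L(r)/T}\,dr
\end{equation}
of a planar network of springs. The integral is over the maps $r:\{0,\dots,L\}^2\to\R^2$ with $r(0,0)=0$, and
\begin{equation}\label{1.2}
H_L=\frac12\sum_b(|b|-1)^2+\sum_p\Big[V(e_+)+V(e_-)-h\Gamma+J\,1_{\{\det(d_+,d_-)\le0\}}\Big],
\end{equation}
where
\begin{itemize}
\item $b$ runs through the vectors $r(z')-r(z)$, one for each nearest neighbor edge $zz'$;
\item $p$ runs through the plaquettes. If $(x,y)$ is the lower left corner of $p$, its diagonals are $d_+=r(x+1,y+1)-r(x,y)$ and $d_-=r(x,y+1)-r(x+1,y)$, and $e_\pm=|d_\pm|-\sqrt2$;
\item $V(e)=\frac12\kappa e^2+\frac12ge^4$, with $\kappa\in\R$ and a fixed $g>0$;
\item $\Gamma=(e_+-e_-)/\sqrt2$ is the {\it shear} of $p$, and $h$ is the {\it stress}. A rhombus with unit sides and angle $\pi/2-\gamma$ has $\Gamma=\gamma+O(\gamma^3)$;
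\item $J>0$ is a fixed penalty for turning a plaquette over.
\end{itemize}
For $h=J=0$ this is, up to normalization, the model of \cite{msml}. The last term prevents the network from folding along a row at no cost, and our results do not depend on the value of $J$.

\begin{definition}
For $0<T\le1$ the {\it free energy} is
$$f(T,\kappa,h)=-T\lim_{L\to\infty}L^{-2}\log Z_L$$
(see Lemma~\ref{lem:block}). It is concave in $h$. The {\it mean shear} is $\bar\Gamma=-\partial f/\partial h$, where either one-sided derivative may be taken. For $h>0$ we call $G=h/\bar\Gamma$ the (secant) {\it shear modulus}.
\end{definition}

The square lattice is the basic example of an {\it isostatic} network: it has as many edges as degrees of freedom. At $\kappa=0$ each row and each column can slide without changing the energy to second order. For small $\kappa<0$ the plaquettes prefer to be rhombi with shear about $\pm\sqrt{|\kappa|/g}$. The sign can be chosen independently in each row, or in each column, which gives the {\it zigzag} ground states. The two uniform choices are the {\it rhombic} states.

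For fixed $L$, \eqref{1.1} is a Laplace integral with a degenerate phase. The leading term of such an integral is typically determined by a quasihomogeneous principal part of the phase, as in the work of Varchenko \cite{var}. That theory gives no uniformity in the number of variables, and the questions raised in \cite{msml} concern the opposite order of limits.

Our purpose is to find the principal part in that order of limits, and to read off the elasticity from it. Put $\e=T^{1/3}$. The appropriate weights assign size $\e$ to the shear, $\e^2$ to $\kappa$ and $\e^3$ to $h$. The displacement along a row then varies on the length $1/\e$ in the direction of the row, but on the lattice scale across it. So the horizontal displacements form a chain of Brownian motions, and the vertical displacements form a second chain whose time runs in the perpendicular direction. In one unit of time each chain meets $1/\e$ members of the other. For this reason the coupling between the chains becomes a mean field, whereas the interaction inside each chain remains strong.

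The paper is arranged in the following way. Section~2 introduces the limiting variational problem. Section~3 describes earlier work, and Section~4 states the results. The free energy is estimated from above in Section~5 and from below in Section~6. Sections~7 and~8 treat the variational problem in the square and in the rhombic regime. Section~9 completes the proofs.

\medskip
{\it Notation and symbols.}
\begin{itemize}
\item $\nabla_1,\nabla_2$ are the forward differences in $x$ and $y$, and $\tau_+=\max\{\tau,0\}$.
\item For a function $U$ and probability measures $\nu,\nu'$ on $\R$,
$$(U\nu)(a)=\int U(a+b)\,\nu(db),\qquad \langle U;\nu,\nu'\rangle=\int U\nu'\,d\nu .$$
\item A {\it quartic} is a real polynomial of degree four with positive leading coefficient.
\item $c_*=4/\pi$. The letters $c,C$ denote positive constants which may change from line to line.
\end{itemize}

\section{Anharmonic chains}

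\subsection{The variational problem}

A {\it state} is a real function $\psi\in H^1(\R^n)$ with $\|\psi\|_2=1$. Denote the variables by $\theta_1,\dots,\theta_n$, put $\partial_0=\partial_{n+1}=0$, and define
$$K(\psi)=\frac1{2n}\sum_{j=0}^n\int|(\partial_j-\partial_{j+1})\psi|^2d\theta .$$
Let $\nu_\psi$ be the average of the $n$ one-dimensional marginals of $\psi^2d\theta$. For a continuous $W$ that is bounded below, put
$$e_n(W)=\inf_\psi\Big\{K(\psi)+\int W\,d\nu_\psi\Big\}.$$
Then $ne_n(W)$ is the bottom of the spectrum of
$$\mathcal H(W)=-\frac12\sum_{j=0}^n(\partial_j-\partial_{j+1})^2+\sum_{j=1}^nW(\theta_j).$$
The operator $-\mathcal H(0)$ generates the process $\theta_j=B_j-B_{j-1}$, where $B_0,\dots,B_n$ are independent Brownian motions. If $W\to\infty$ at infinity, there is a unique positive ground state, and it is even when $W$ is even.

\begin{definition}
For a continuous $U$ that is bounded below, put
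$$F(\psi,\psi')=K(\psi)+K(\psi')+\langle U;\nu_\psi,\nu_{\psi'}\rangle,\qquad \Psi_n(U)=\inf_{\psi,\psi'}F(\psi,\psi').$$
We write $\Psi_n(\tau,\eta)$ when $U$ is
$$U_{\tau,\eta}(\gamma)=\tfrac12\tau\gamma^2+\tfrac14\gamma^4-\eta\gamma .$$
The {\it mean} of a pair is $m=\int a\,d\nu_\psi+\int a\,d\nu_{\psi'}$.
\end{definition}

\begin{remark}\label{rem:basic}
The following facts are immediate.
\begin{itemize}
\item $\Psi_n(U)\le K(\psi)+e_n(U\nu_\psi)$ for every $\psi$.
\item $K$ is invariant under translations and under $\theta\mapsto-\theta$.
\item If $\psi^2$ is a product of Gaussian densities of variance $s$, then $K(\psi)=1/(4s)$. Hence $e_n$ and $\Psi_n$ are bounded above uniformly in $n$ for quartic potentials.
\end{itemize}
\end{remark}

\subsection{Lemmas}

\begin{lemma}\label{lem:fisher}
The measure $\nu_\psi$ has a density $\varrho$, and
\begin{equation}\label{2.1}
K(\psi)\ge\frac{c_*^2}2\int|(\sqrt\varrho)'|^2 .
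\end{equation}
In particular, $\|\varrho\|_\infty$ is bounded in terms of $K(\psi)$. If $\nu_\psi$ has finite central moments $m_2,m_3,m_4$, then
\begin{equation}\label{2.2}
K(\psi)\ge\frac{c_*^2}{8m_2}+\frac{c_*^2m_3^2}{8m_2^2m_4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\sqrt{-\Delta}$ on $\ell^2(\Z)$. Its symbol is $2|\sin(q/2)|$, so its diagonal entries equal $c_*$. Extending vectors in $\R^n$ by zero, we have $K(\psi)=\frac1{2n}\int\|A\nabla\psi\|^2$. For $\phi\in C_c^1(\R)$ put $\Phi=(\phi(\theta_j))_{j=1}^n$. Integration by parts gives
$$0\le\frac1{2n}\int\|A\nabla\psi+\Phi\psi\|^2=K(\psi)+\frac12\int\phi^2d\nu_\psi-\frac{c_*}2\int\phi'd\nu_\psi .$$
Therefore $(\int\phi'd\nu_\psi)^2\le8c_*^{-2}K(\psi)\int\phi^2d\nu_\psi$. This says that the Fisher information of $\nu_\psi$ is at most $8c_*^{-2}K(\psi)$, which is \eqref{2.1}. For \eqref{2.2}, center $\nu_\psi$ and approximate $\phi(a)=a-(m_3/m_4)a^2$. This function has $\int\phi'd\nu_\psi=1$ and $\int\phi^2d\nu_\psi=m_2-m_3^2/m_4$.
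\end{proof}

The next lemma is a form of the convexity of ground state energies due to Brascamp and Lieb \cite{bl}.

\begin{lemma}\label{lem:pl}
Let $W_0,W_1,W$ be continuous and tend to $+\infty$ at infinity. If
$$W\Big(\frac{a+b}2\Big)\le\frac{W_0(a)+W_1(b)}2\qquad\text{for all $a,b$},$$
then $e_n(W)\le\frac12(e_n(W_0)+e_n(W_1))$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Gaussian. It is log-concave, as is the kernel of $e^{-t\mathcal H(0)}$. The Pr\'ekopa--Leindler inequality, applied to the Trotter approximations, gives
$$(\phi,e^{-t\mathcal H(W)}\phi)^2\ge(\phi,e^{-t\mathcal H(W_0)}\phi)\,(\phi,e^{-t\mathcal H(W_1)}\phi).$$
Take logarithms, divide by $t$, and let $t\to\infty$.
\end{proof}

\begin{lemma}\label{lem:control}
Let $u_0,\dots,u_n$ be It\^o processes $du_j=a_jdt+dB_j$. Suppose that $\E a_j(t)^2=2\mathcal K$, and that all $u_j(t)-u_{j-1}(t)$ have the same law $\nu$, with finite fourth moment. Then for every quartic $U$ and every $m\in\R$,
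$$\Psi_n(U)\le2(1+1/n)\mathcal K+\langle U(m+\cdot);\nu,\nu\rangle .$$
\end{lemma}

\begin{proof}
Put $\mathcal K_n=(1+1/n)\mathcal K$ and $\theta_j=u_j-u_{j-1}$, and let $W$ be a quartic. We use the entropy inequality
$$-\log\E e^{-\Phi(B)}\le\E\Big[\Phi\Big(B+\int a\,dt\Big)+\frac12\int|a|^2dt\Big]$$
for adapted $a$ and $\Phi$ bounded below (see \cite{bd}). Applied conditionally on the initial data, it gives
$$tn\Big(\mathcal K_n+\int Wd\nu\Big)\ge-\E\log(e^{-t\mathcal H(W)}1)(\theta(0)).$$
Since $e^{-\mathcal H(W)}1\in L^2$ and $e^{-\mathcal H(W)}$ maps $L^2$ to $L^\infty$, we have $\|e^{-t\mathcal H(W)}1\|_\infty\le Ce^{-tne_n(W)}$ for $t\ge2$. Hence $e_n(W)\le\mathcal K_n+\int Wd\nu$. The same holds for the translate $\nu_m$ of $\nu$ by $m$.

Let $\psi$ be the ground state for the potential $U\nu_m$. Using the last inequality twice,
\begin{align*}
\Psi_n(U)&\le K(\psi)+e_n(U\nu_\psi)\le K(\psi)+\mathcal K_n+\langle U;\nu_m,\nu_\psi\rangle\\
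&=\mathcal K_n+e_n(U\nu_m)\le2\mathcal K_n+\langle U;\nu_m,\nu\rangle .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $U\ge0$ be a quartic and $U_R=\min\{U,R\}$. Then $\Psi_n(U_R)\to\Psi_n(U)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Clearly $\Psi_n(U_R)\le\Psi_n(U)$. Let $\rho$ be large, $\Lambda=\min_{|a|\ge\rho}U(a)$ and $R\ge\max_{|a|\le6\rho}U(a)$. Take a pair whose energy for $U_R$ is within $1/\rho$ of the infimum. The set $\{|a+b|>\rho\}$ has $\nu_\psi\otimes\nu_{\psi'}$-measure at most $C/\Lambda$. After opposite translations of $\psi$ and $\psi'$, Fubini's theorem allows us to assume $\nu_\psi\{|a|>\rho\}\le C/\Lambda$. Then $\nu_{\psi'}\{|b|>2\rho\}\le2C/\Lambda$.

Multiply both states by a cutoff with values in $[0,1]$ which equals $1$ on $[-2\rho,2\rho]^n$, is supported in $[-3\rho,3\rho]^n$, and has gradient $O(1/\rho)$. The norms are $1-o(1)$ as $\rho\to\infty$, and the kinetic energies increase by at most $o(1)$. Since $U=U_R$ on $[-6\rho,6\rho]$, normalizing gives $\Psi_n(U)\le\Psi_n(U_R)+o(1)$.
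\end{proof}

\section{Earlier studies}

\subsection{Predictions}

The phonons of the nearly isostatic square lattice were analyzed by Souslov, Liu and Lubensky \cite{sll}. Mao, Souslov, Mendoza and Lubensky \cite{msml} introduced the present model. They used a harmonic expansion about the ground states, a self-consistent approximation and Monte Carlo simulation, and arrived at the following picture.
\begin{enumerate}
\item[(P1)] Fluctuations stabilize the square lattice at $\kappa=0$ and for slightly negative $\kappa$. At $\kappa=0$ the shear modulus is of order $T^{2/3}$.
\item[(P2)] For more negative $\kappa$, entropy selects the rhombic states among the zigzag states. The boundary lies at $-\kappa$ of order $T^{2/3}$.
\item[(P3)] The transition between the two phases is of first order.
\end{enumerate}
Anomalous powers of $T$ were also observed in simulations of marginal networks \cite{dssm}. They were derived for disordered lattices by effective medium theory \cite{zm}, and for underconstrained systems in \cite{lm}.

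\subsection{Rigorous results}

Koteck\'y and Luckhaus \cite{kl} constructed the free energy for a general class of nonconvex lattice elasticity models. Adams, Buchholz, Koteck\'y and M\"uller \cite{abkm} proved its regularity and a form of strict convexity at low temperature. Their theorem needs a nondegenerate energy minimum, which fails here. Selection among degenerate ground states has been proved for continuous spin models, for instance by Biskup, Chayes and Kivelson \cite{bck}, using reflection positivity and the harmonic free energy. In the window considered here, the selection comes from an anharmonic term. We know of no earlier proof of (P1) or (P2).

\section{Main results}

Throughout the rest of the paper,
\begin{equation}\label{4.1}
\kappa=\tau\,(gT)^{2/3},\qquad h=\eta\,g^{1/2}\,T,
\end{equation}
with $\tau,\eta\in\R$ fixed as $T\to0$. The first theorem identifies the principal part of the free energy.

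\begin{theorem}\label{thm:1}
The limit $\Psi(\tau,\eta)=\lim_{n\to\infty}\Psi_n(\tau,\eta)$ exists, and
$$f(T,\kappa,h)=-T\log(2\pi T)+g^{1/3}T^{4/3}\,\Psi(\tau,\eta)+o(T^{4/3})\qquad(T\to0).$$
\end{theorem}

The function $\Psi$ is concave and even in $\eta$. The next theorem establishes (P1), together with the crossover to the zero temperature law $G\asymp\kappa$.

\begin{theorem}\label{thm:2}
There are absolute constants $\tau_0,c,C>0$ such that the following hold for $\tau\ge-\tau_0$.
\begin{enumerate}
\item[(i)] For $|\eta|\le1$,
$$\frac{c\,\eta^2}{1+\tau_+}\le\Psi(\tau,0)-\Psi(\tau,\eta)\le\frac{C\eta^2}{1+\tau_+}.$$
\item[(ii)] For each $0<\eta\le1/2$ and all sufficiently small $T$,
$$c\big(\kappa_++(gT)^{2/3}\big)\le G\le C\big(\kappa_++(gT)^{2/3}\big).$$
\end{enumerate}
\end{theorem}

The third theorem establishes (P2), in the sense that a net shear comparable with that of the rhombic ground state is selected.

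\begin{theorem}\label{thm:3}
There are absolute constants $\tau_1,c>0$ such that the following hold for $\tau\le-\tau_1$.
\begin{enumerate}
\item[(i)] For $\eta=0$ and every $n$, each pair of states with mean $|m|\le\sqrt{|\tau|}/50$ satisfies $F(\psi,\psi')\ge\Psi(\tau,0)+c/|\tau|$.
\item[(ii)] $\Psi(\tau,\eta)\le\Psi(\tau,0)-|\eta|\sqrt{|\tau|}/50$ for all $\eta$.
\item[(iii)] For every $\eta>0$, however small,
$$\liminf_{T\to0}\frac{\bar\Gamma}{\sqrt{|\kappa|/g}}\ge\frac1{50}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The spontaneous shear $-\partial_\eta\Psi(\tau,0+)$ is therefore zero for $\tau\ge-\tau_0$ and positive for $\tau\le-\tau_1$. The limiting model thus has a transition at $-\kappa\asymp(gT)^{2/3}$. A zigzag with equally many rows of each sign has $m=0$, so Theorem~\ref{thm:3}~(i) excludes it.
\end{remark}

\begin{remark}
The limits are taken in the order $L\to\infty$, $T\to0$, $\eta\to0$. We do not prove that $f$ has a corner in $h$ at a fixed $T>0$, nor do we bound its second derivative there. We also do not decide (P3). Its counterpart in the scaling limit is a question about the explicit function $\Psi$.
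\end{remark}

\section{Upper estimate of the free energy}

In this section and the next, we put $\e=T^{1/3}$ and $U(\gamma)=g^{1/3}U_{\tau,\eta}(g^{1/6}\gamma)$. A dilation of the states gives
\begin{equation}\label{5.1}
\Psi_n(U)=g^{1/3}\Psi_n(\tau,\eta).
\end{equation}
With $\gamma_\pm=\pm\sqrt2\,e_\pm/\e$, we have the identity
\begin{equation}\label{5.2}
V(e_+)+V(e_-)-h\Gamma=\tfrac12\e^4\big(U(\gamma_+)+U(\gamma_-)\big).
\end{equation}
We also write $\hat f=\e^{-4}(f+T\log(2\pi T))$.

\begin{proposition}\label{pro:upper}
For every $n$, $\limsup_{T\to0}\hat f\le\Psi_n(U)$.
\end{proposition}

\begin{proof}
Fix two states, each of which is a sum of a nonnegative $C_c^\infty$ function and a positive multiple of $e^{-|\theta|^2}$. Such pairs approximate the infimum of $F$. Their logarithms have Lipschitz gradients. Write $\nu=\nu_\psi$ and $\nu'=\nu_{\psi'}$. Fix a multiple $N$ of $n$, and let $L$ be a multiple of $N$.

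We use the Gibbs variational inequality
\begin{equation}\label{5.3}
-\log Z_L\le\E H_L(r)/T-\operatorname{Ent}(r),
\end{equation}
where $r$ is a random configuration and $\operatorname{Ent}$ is its differential entropy.

\step1{Two independent chains}
Let $\phi$ be the tensor product of $L/n$ copies of $\psi$, regarded as a function of $\theta_y=u_{y+1}-u_y$, $0\le y<L$. Consider the ground state diffusion
$$du_y=\partial_{u_y}\log\phi\;dt+dB_y\qquad(0\le y\le L),$$
with $u_0(0)=0$ and $\theta(0)$ distributed according to $\phi^2$. The process $\theta$ is stationary. The cross terms between different copies of $\psi$ vanish, because $\int\psi\,\partial_j\psi=0$. Hence $\frac12\sum_y\E(\partial_{u_y}\log\phi)^2=LK(\psi)$.

Put $u(x,y)=u_y(\e x)$. By Girsanov's theorem, the relative entropy of this field with respect to Gaussian random walks with the same initial data is at most $\e L^2K(\psi)$. Thus, as $L\to\infty$,
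\begin{equation}\label{5.4}
\sum\frac{\E(\nabla_1u)^2}{2\e}-\operatorname{Ent}(u)\le\e L^2K(\psi)-\frac{L^2}2\log(2\pi\e)+O(L).
\end{equation}
Construct an independent field $v$ in the same way from $\psi'$, with $x$ and $y$ exchanged. Put $\theta=\nabla_2u$ and $\theta'=\nabla_1v$. Then
\begin{equation}\label{5.5}
L^{-2}\sum_p\E\,U(\theta+\theta')=\langle U;\nu,\nu'\rangle .
\end{equation}
In the rest of the proof, $O(\e^a)$ for a random variable refers to its $L^k$ norm for every finite $k$, uniformly in $L$ and in the site. The constants may depend on $N$. We have $\theta,\theta'=O(1)$ and $\nabla_1u,\nabla_2v=O(\e^{1/2})$.

\step2{Correction of the bond lengths}
Let $\Pi_1w$ be the average of a lattice function $w$ in $x$ over the interval $[iN,(i+1)N)$ containing $x$. Put
$$I_1w(x,y)=\sum_{x'<x}(w-\Pi_1w)(x',y).$$
Only the last interval contributes to this sum. Define $\Pi_2,I_2$ in the same way for $y$. With $\sigma=\frac12\e^2\int a^2d\nu$ and $\sigma'=\frac12\e^2\int a^2d\nu'$, define $r=(X,Y)$ by
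\begin{align*}
X&=(1-\sigma')x+\e u-\tfrac12I_1\big(\e^2\theta'^2\big),\\
Y&=(1-\sigma)y+\e v-\tfrac12I_2\big((\nabla_2X)^2\big).
\end{align*}
The map $(u,v)\mapsto(X,Y)$ is a composition of two triangular maps. Hence
\begin{equation}\label{5.6}
\operatorname{Ent}(r)=\operatorname{Ent}(u)+\operatorname{Ent}(v)+2\big((L+1)^2-1\big)\log\e .
\end{equation}
Since $\nabla_2\theta'=O(\e^{1/2})$, we have $\nabla_2X=\e\theta+O(\e^{5/2})$. It follows that $\nabla_1\nabla_2X=O(\e^{3/2})$, and then $\nabla_1Y=\e\theta'+O(\e^{5/2})$. Moreover,
\begin{align*}
\nabla_1X&=1+\e\nabla_1u-\tfrac12\e^2\theta'^2+\rho',&\rho'&=\tfrac12\e^2\Pi_1(\theta'^2)-\sigma',\\
\nabla_2Y&=1+\e\nabla_2v-\tfrac12\e^2\theta^2+\rho+O(\e^{7/2}),&\rho&=\tfrac12\e^2\Pi_2(\theta^2)-\sigma .
\end{align*}
The variable $\rho'$ is independent of $u$, and it is an average of $N/n$ independent centered variables. So $\E\rho'^2\le C_1\e^4/N$ with $C_1$ independent of $N$. The same holds for $\rho$, with $v$ in place of $u$.

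\step3{The energy}
For every $z\in\R^2$,
$$\big|\,|(1+z_1,z_2)|-1-z_1-z_2^2/2\,\big|\le C|z|^3 .$$
Thus a horizontal bond has $|b|-1=\e\nabla_1u+\rho'+O(\e^3)$. By independence,
$$\frac{\E(|b|-1)^2}{2T}\le\frac{\E(\nabla_1u)^2}{2\e}+\frac{C_1\e}N+O(\e^{3/2}).$$
The vertical bonds are treated in the same way. For the diagonals we obtain $\gamma_\pm=\theta+\theta'+O(\e^{1/2})$. The probability that $\det(d_+,d_-)\le0$ is $O(\e^k)$ for every $k$. Now \eqref{5.2}--\eqref{5.6} give
$$\hat f\le F(\psi,\psi')+2C_1/N+O(\e^{1/2}).$$
Let $\e\to0$ and then $N\to\infty$, and minimize over the states.
\end{proof}

\section{Lower estimate of the free energy}

Adding a constant to the energy of each plaquette, we assume in this section that $U\ge0$. Then every term of $H_L$ is nonnegative.

\begin{lemma}\label{lem:block}
The limit defining $f$ exists. There is an absolute constant $C$ such that, for every $\ell$,
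$$-f/T\le(\ell+1)^{-2}(\log Z_\ell+C).$$
\end{lemma}

\begin{proof}
Pack the box with disjoint translates of $\{0,\dots,\ell\}^2$. Keep the energy inside each block, keep a tree of edges joining the blocks and the $O(L\ell)$ remaining sites, and discard all other terms. Each tree edge contributes a factor $\int e^{-(|b|-1)^2/2T}db\le e^C$. This gives the inequality with $\limsup_LL^{-2}\log Z_L$ on the left. Letting $\ell\to\infty$ along a suitable sequence shows that the limit exists. It is finite, as one sees by restricting the integral to a neighborhood of the square lattice.
\end{proof}

Fix $n$ and $R$, and put $q=n/(n+1)$. Choose a multiple $N$ of $n+1$ and a multiple $\ell$ of $N$ with
$$N\sim\e^{-3/4},\qquad\ell\sim\e^{-9/8}.$$
Note that $\ell\log(1/\e)=o(\e\ell^2)$.

\subsection{Reduction to crossed Brownian motions}

Let $B_y,B_x'$, $0\le x,y\le\ell$, be independent Brownian motions starting at $0$. For $0\le x,y<\ell$ put
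$$\theta_y(t)=\theta_y(0)+B_{y+1}(t)-B_y(t),\qquad\theta'_x(t)=\theta'_x(0)+B'_{x+1}(t)-B'_x(t).$$
Let $\mathcal B$ be the event that all these paths are bounded by $\e^{-3}$ at the times $0,\e,\dots,\ell\e$. Define
$$\mathcal Z=\int d\theta(0)\,d\theta'(0)\;\E\Big[1_{\mathcal B}\exp\Big(-\e\sum_{0\le x,y<\ell}U_R\big(\theta_y(\e x)+\theta'_x(\e y)\big)\Big)\Big].$$

\begin{lemma}\label{lem:lin}
With $\lambda=\log^2(1/\e)$ and $\e$ small,
$$Z_\ell\le(2\pi T)^{\ell^2}e^{o(\e\ell^2)}\mathcal Z+e^{-\lambda\ell^2/4}.$$
\end{lemma}

\begin{proof}
\step1{Exclusion of defects}
Keeping only a spanning tree shows that $\int e^{-H_\ell/2T}dr\le C^{\ell^2}$. So the set where $H_\ell>T\lambda\ell^2$ contributes at most $e^{-\lambda\ell^2/4}$.

We now work on the complement. There $H_\ell\le T\lambda\ell^2\sim\e^{3/4}\lambda=o(1)$. Hence the six distances in each plaquette are within $o(1)$ of those of a unit square, and no plaquette is turned over.

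Identify $\R^2$ with $\mathbb C$, and write the horizontal and vertical bonds issuing from $(x,y)$ as
$$(1+s(x,y))\,e^{i\alpha(x,y)},\qquad i(1+s'(x,y))\,e^{-i\alpha'(x,y)}.$$
Choose the angles so that $|\alpha(0,0)|\le\pi$ and so that $\alpha+\alpha'=o(1)$ for any two adjacent sides of a plaquette. This is possible because the box is simply connected. All the angles are $O(\ell)$. For the plaquette at $(x,y)$, put $\gamma=\alpha(x,y)+\alpha'(x,y)$, and let $S$ be the Euclidean norm of the vector of its four values of $s,s'$.

Up to a rigid motion, the plaquette is a smooth function of these four values and $\gamma$. Taylor's formula gives
\begin{gather}
e_\pm=\pm\gamma/\sqrt2+O(S+\gamma^2),\label{6.1}\\
|\nabla_1\alpha'-\nabla_2s|+|\nabla_2\alpha-\nabla_1s'|\le CS(S+|\gamma|).\label{6.2}
\end{gather}
For \eqref{6.2}, note that the two differences vanish when $S=0$, since the plaquette is then a rhombus. Their linear parts at the square also vanish, since the linearized closing condition of the plaquette is $\nabla_2s+i\nabla_2\alpha=\nabla_1\alpha'+i\nabla_1s'$.

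Let $\operatorname{av}$ denote the average over the plaquettes. The bound on $H_\ell$, together with \eqref{5.2} and \eqref{6.1}, gives $\operatorname{av}(S^2+\gamma^4)\le C\e^3\lambda$. Hence
\begin{equation}\label{6.3}
\operatorname{av}S^2\le C\e^3\lambda,\qquad\operatorname{av}\gamma^2\le C\e^{3/2}\lambda .
\end{equation}

\step2{Bond lengths as coordinates}
Take as coordinates all the $s,s'$ together with the angles $\alpha(x,0)$ and $\alpha'(0,y)$. They determine the bottom row and the left column. They then determine each $r(x+1,y+1)$ in turn, as the intersection of two circles on the side opposite to $r(x,y)$. So the change of variables is injective, and its differential is block triangular. The Jacobian is
$$\prod(1+s)\prod(1+s')\prod_p\frac1{\sin\varphi_p}.$$
Here the first two products are over the bottom row and the left column, and $\varphi_p=\pi/2+O(|\gamma|+S)$ is the upper right angle of $p$. By \eqref{6.3}, the Jacobian is at most $e^{o(\e\ell^2)}$.

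Define $\theta,\theta'$ at the times in $\e\Z$ by
\begin{align*}
\e\theta_y(\e x)&=\alpha'(0,y)+\sum_{x'<x}\nabla_2s(x',y),\\
\e\theta'_x(\e y)&=\alpha(x,0)+\sum_{y'<y}\nabla_1s'(x,y').
\end{align*}
These quantities are $O(\ell/\e)$, so $\mathcal B$ holds. The nearest neighbor factor of $e^{-H_\ell/T}$ is $(2\pi T)^{\ell(\ell+1)}$ times the density under which the $s/\e$ and $s'/\e$ are independent Brownian increments over time $\e$.

\step3{Linearization}
Summing \eqref{6.2} along rows and columns and using \eqref{6.3}, we get
\begin{align*}
\operatorname{av}\big|\gamma-\e\theta_y(\e x)-\e\theta'_x(\e y)\big|&\le C\ell\operatorname{av}\big(S(S+|\gamma|)\big)\\
&\le C\ell\e^{9/4}\lambda=o(\e).
\end{align*}
By \eqref{6.1} and \eqref{6.3}, it follows that $\operatorname{av}|\gamma_\pm-\theta_y(\e x)-\theta'_x(\e y)|=o(1)$. Since $U\ge U_R$ and $U_R$ is Lipschitz, the plaquette part of $H_\ell/T$ is at least
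$$\e\sum U_R\big(\theta_y(\e x)+\theta'_x(\e y)\big)-o(\e\ell^2).$$
Together with Step 2, this proves the lemma.
\end{proof}

\subsection{The mean field bound}

The next proof uses coarse graining in the manner of Lebowitz and Penrose \cite{lp}.

\begin{lemma}\label{lem:mf}
$\log\mathcal Z\le-\e\ell^2\big(q^2\Psi_n(U_R)-o(1)\big)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Call an index {\it kept} if it is not congruent to $n$ modulo $n+1$. Since $U_R\ge0$, we may discard the terms in which $x$ or $y$ is not kept. The kept paths fall into groups of $n$ consecutive ones, and different groups are driven by disjoint sets of Brownian motions.

Divide $[0,\ell)^2$ into cells $Q=I\times I'$ of side $N$. Let $\nu_Q$ be the law of $\theta_y(t)$ when $t$ is uniform in $\e I$ and $y$ is uniform among the kept indices in $I'$. Define $\nu'_Q$ symmetrically. Put $\tilde U=qU_R$ and $\beta=\e qN^2$.

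\step1{Freezing the paths in a cell}
The sum in the exponent of $\mathcal Z$, restricted to kept indices and multiplied by $\e$, differs from
$$\beta\sum_Q\langle\tilde U;\nu_Q,\nu'_Q\rangle$$
by at most $C_R\,\e N\Omega$. Here $\Omega$ is the sum of the oscillations of all $B_y,B'_x$ over all the intervals $\e I$. It is a sum of $O(\ell^2/N)$ independent sub-Gaussian variables of size $(\e N)^{1/2}=o(1)$. Therefore
$$\mathbb P(N\Omega>\delta\ell^2)\le\exp\big(-c\,\delta^2\e\ell^2(\e N)^{-2}\big).$$
The initial data range over a set of volume $e^{o(\e\ell^2)}$, and the integrand is at most $1$. Since $\e N\to0$, this event is negligible. Outside it, the error above is $O(\delta\e\ell^2)$, and all the paths are bounded by $2\e^{-3}$ up to time $\e\ell$.

\step2{A finite net}
The function $\tilde U$ is Lipschitz and of bounded variation. Replace a probability measure $\nu'$ on $[-2\e^{-3},2\e^{-3}]$ by finitely many of its quantiles, and round these to a grid. The number of quantiles and the mesh need depend only on $\delta$ and $R$. We obtain a family $\mathcal N$ of at most $\e^{-C}$ probability measures such that each $\nu'$ satisfies $\|\tilde U\nu'-\tilde U\mu\|_\infty\le\delta$ for some $\mu\in\mathcal N$. The number of assignments $Q\mapsto\mu_Q\in\mathcal N$ is
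$$\exp O\big(\ell^2N^{-2}\log(1/\e)\big)=e^{o(\e\ell^2)}.$$
So it suffices to estimate the contribution of one assignment. For each $Q$ choose a state $\psi_Q$, with $\pi_Q=\nu_{\psi_Q}$, such that
\begin{equation}\label{6.4}
K(\psi_Q)+\langle\tilde U;\pi_Q,\mu_Q\rangle\le e_n(\tilde U\mu_Q)+\delta .
\end{equation}
When $\mu_Q$ approximates $\nu'_Q$, we have
\begin{equation}\label{6.5}
\langle\tilde U;\nu_Q,\nu'_Q\rangle\ge\int\tilde U\mu_Q\,d\nu_Q+\int\tilde U\pi_Q\,d\nu'_Q-\langle\tilde U;\pi_Q,\mu_Q\rangle-2\delta .
\end{equation}
On the right side the two families of paths are decoupled.

\step3{Integration}
Let $W_Q$ be deterministic bounded continuous functions. By the definition of $\beta$,
$$\beta\int W_Q\,d\nu_Q=\sum_{y\in I'\text{ kept}}\ \int_{\e I}W_Q(\theta_y(t))\,dt .$$
Keep only the conditions that the initial and final values of the paths are bounded by $\e^{-3}$. By the Feynman--Kac formula, each group then contributes a matrix element, between indicator functions of a cube, of a product of operators $e^{-\e N\mathcal H(W_Q)}$. Each such operator has norm $e^{-\e Nne_n(W_Q)}$, and there are $N/(n+1)$ groups in a cell. Hence the integral of $\exp(-\beta\sum_Q\int W_Qd\nu_Q)$ over the first family is at most
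$$\exp\Big(-\beta\sum_Qe_n(W_Q)+o(\e\ell^2)\Big).$$
The same holds for the second family. Apply this with $W_Q=\tilde U\mu_Q$ and $W_Q=\tilde U\pi_Q$, respectively. By \eqref{6.4} and Remark~\ref{rem:basic},
\begin{align*}
e_n(\tilde U\mu_Q)+e_n(\tilde U\pi_Q)-\langle\tilde U;\pi_Q,\mu_Q\rangle&\ge K(\psi_Q)+e_n(\tilde U\pi_Q)-\delta\\
&\ge\Psi_n(\tilde U)-\delta .
\end{align*}
There are $\ell^2/N^2$ cells, and $\Psi_n(\tilde U)\ge q\Psi_n(U_R)$. Since $\delta$ is arbitrary, the lemma follows from \eqref{6.5}.
\end{proof}

Combining Lemmas~\ref{lem:block}--\ref{lem:mf}, and then letting $R\to\infty$ by Lemma~\ref{lem:trunc}, we obtain the following.

\begin{proposition}\label{pro:lower}
If $U\ge0$, then for every $n$,
$$\liminf_{T\to0}\hat f\ge\Big(\frac n{n+1}\Big)^2\Psi_n(U).$$
\end{proposition}

\section{The case of the square phase}

In this section and the next, $U=U_{\tau,\eta}$, and all constants are independent of $n$. Given a pair of states with finite energy and mean $m$, let $\theta,\theta'$ be independent random variables whose laws are the centered translates of $\nu_\psi,\nu_{\psi'}$. Denote their moments by $m_j,m_j'$. Then
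\begin{equation}\label{7.1}
F(\psi,\psi')=K(\psi)+K(\psi')+\E\,U(m+\theta+\theta').
\end{equation}

For $r>0$ put
$$W_r(a)=\frac{ra^2}2+\frac{a^4}4,\qquad w_r(a)=\frac{3ra^2}{2(r+3a^2)}.$$

\begin{lemma}\label{lem:gain}
For every state $\psi$ and every $m\in\R$,
$$K(\psi)+\frac r2m_2+\frac14\E(m+\theta)^4\ge e_n(W_r)+\frac{m^4}4+\Delta,$$
where $\Delta=e_n(W_r+m^2w_r)-e_n(W_r)\ge0$. If $r$ lies in a fixed compact subset of $(0,\infty)$, then $\Delta\ge c\min\{m^2,1\}$.
\end{lemma}

\begin{proof}
Put $P(a)=W_r(a)-W_r'(m)(a-m)$. The left side equals
$$K(\psi)+\E P(m+\theta)-\tfrac12rm^2\ge e_n(P)-\tfrac12rm^2 .$$
Since $W_r''\ge r$, for all $z,d\in\R$ we have
\begin{align*}
\tfrac12\big(P(z+d)+P(d-z)\big)&=W_r(z)+\tfrac32z^2d^2+W_r(d)-W_r'(m)(d-m)\\
&\ge W_r(z)+W_r(m)+\tfrac32z^2d^2+\tfrac12r(d-m)^2\\
&\ge W_r(z)+W_r(m)+m^2w_r(z).
\end{align*}
The potentials $P(a)$ and $P(-a)$ have the same $e_n$. So Lemma~\ref{lem:pl} gives $e_n(P)\ge W_r(m)+e_n(W_r+m^2w_r)$, which is the first assertion.

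For the second we may assume $m^2\le1$, by monotonicity. The ground state $\phi$ for $W_r+m^2w_r$ has $K(\phi)\le C$. By Lemma~\ref{lem:fisher}, $\nu_\phi$ has a density bounded by $C$. Hence $\Delta\ge m^2\int w_rd\nu_\phi\ge cm^2$.
\end{proof}

\begin{proposition}\label{pro:square}
There are $\tau_0,c,C>0$ such that, for $\tau\ge-\tau_0$, $|\eta|\le1$ and every $n$,
$$\frac{c\,\eta^2}{1+\tau_+}\le\Psi_n(\tau,0)-\Psi_n(\tau,\eta)\le\frac{C\eta^2}{1+\tau_+}.$$
\end{proposition}

\begin{proof}
Take a pair with $F\le\Psi_n(\tau,\eta)+1$. Expanding \eqref{7.1} gives
\begin{align*}
F={}&K(\psi)+\tfrac14\E(m+\theta)^4+K(\psi')+\tfrac14\E(m+\theta')^4\\
&+\tfrac12\tau(m_2+m_2')+\tfrac32m_2m_2'+\tfrac12\tau m^2-\tfrac14m^4-\eta m .
\end{align*}

Suppose first that $|\tau|\le1$. Then $F\le C$, so $K(\psi')\le C$ and $m_2'\le C$. By \eqref{2.2}, $m_2'\ge c$. Hence $r=\tau+3m_2'$ lies in a fixed compact subset of $(0,\infty)$, provided that $\tau\ge-\tau_0$ with $\tau_0$ small. Let $\psi_1$ be the ground state for $W_r$. It is even and has $K(\psi_1)\le C$. So its variance $s_1$ is at least $c$, and $r'=\tau+3s_1>0$ after decreasing $\tau_0$. Let $\psi_2$ be the ground state for $W_{r'}$.

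Apply Lemma~\ref{lem:gain} to $\psi$ with the parameter $r$. This replaces $\psi$ by $\psi_1$, and hence $m_2$ by $s_1$. Then apply it to $\psi'$ with the parameter $r'$. Writing $F_0$ for the energy at $\eta=0$, we obtain
\begin{equation}\label{7.2}
F\ge F_0(\psi_1,\psi_2)+c\min\{m^2,1\}+\tfrac14m^4+\tfrac12\tau m^2-\eta m .
\end{equation}
For $\tau\ge1$ the numbers $r,r'$ are automatically positive, and \eqref{7.2} holds without the term $c\min\{m^2,1\}$. In both cases, after decreasing $\tau_0$ once more,
$$F\ge F_0(\psi_1,\psi_2)+c(1+\tau_+)m^2-\eta m .$$
Minimizing over $m$ proves the upper bound in the proposition.

The same inequality at $\eta=0$ shows that $\Psi_n(\tau,0)$ is approached by even pairs $(\psi_1,\psi_2)$. Their variances $s_1,s_2$ are bounded by $C$. For $\tau\ge1$ this follows from the bound $\Psi_n(\tau,0)\le C\sqrt\tau$ given by Gaussian states. Translating $\psi_1$ by $m$ gives
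$$\Psi_n(\tau,\eta)\le F_0(\psi_1,\psi_2)+\tfrac12(\tau+3s_1+3s_2)m^2+\tfrac14m^4-\eta m .$$
The choice $m=c\eta/(1+\tau_+)$, with $c$ small, proves the lower bound.
\end{proof}

\section{The case of the rhombic phase}

In this section $\eta=0$ and $\tau=-M^2$, where $M\to\infty$. We put
$$\omega=\sqrt2\,M,\qquad s_*=\frac{c_*}{2\omega},\qquad E_*=-\frac{M^4}4+c_*\omega .$$
We estimate the energy of a rhombic trial state from above, and that of all states with small mean from below. The two estimates agree up to $E_*$, and they separate at the order $\omega^{-2}$.

\subsection{A rhombic trial state}

\begin{proposition}\label{pro:trial}
$$\limsup_{n\to\infty}\Psi_n(-M^2,0)\le E_*-\Big(\frac{3c_*^2}2+\frac{81}{256}\Big)\omega^{-2}+o(\omega^{-2}).$$
\end{proposition}

\begin{proof}
We construct the processes of Lemma~\ref{lem:control} on the ring $\Z/(n+1)\Z$. Let $\nabla$ be the forward difference on the ring and $A=(\nabla^*\nabla)^{1/2}$. The symbol of $A$ is $\lambda(q)=2|\sin(q/2)|$.

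Let $u^0$ solve $du^0=-\omega Au^0dt+dB$, with its nonconstant Fourier modes stationary on the whole time axis. Then $\zeta=\nabla u^0$ is a centered Gaussian field, whose covariance has the symbol $(2\omega)^{-1}\lambda e^{-\omega\lambda|t|}$. Put $P=\zeta^2-\E\zeta^2$. For a constant $b$ to be chosen, let $z$ be the stationary solution, with sum zero over the ring, of
$$\dot z=-\omega Az-b\nabla^*P .$$
We use $u=u^0+z$. Its gradient is $\zeta+\xi$, where $\xi=\nabla z$, and $\E\xi=0$.

Under $B\mapsto-B$ the field $\zeta$ is odd and $z$ is even. By this parity and by stationarity,
\begin{equation}\label{8.1}
2\mathcal K=\omega^2\E\zeta^2+\E\dot z^2,\qquad\E\dot z^2+\omega^2\E\xi^2=b^2\,\E(\nabla^*P)^2 .
\end{equation}

Let $\langle\cdot\rangle$ be the average over wave numbers with $q_1+q_2+q_3\equiv0$ modulo $2\pi$, and put $\lambda_j=\lambda(q_j)$. Wick's formula gives
\begin{gather*}
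\E(\nabla^*P)^2=\frac{\langle\lambda_1\lambda_2\lambda_3^2\rangle}{2\omega^2},\\
\E P\xi=-\frac b{2\omega^3}\Big\langle\frac{\lambda_1\lambda_2\lambda_3^2}{\lambda_1+\lambda_2+\lambda_3}\Big\rangle=-\frac{b\,\langle\lambda_1\lambda_2\lambda_3\rangle}{6\omega^3},
\end{gather*}
where the last step uses the symmetry of the average. Now let $n\to\infty$, so that $\E\zeta^2\to s_*$. The averages of $\lambda$ and $\lambda\cos q$ over the circle are $4/\pi$ and $-4/(3\pi)$. Since $\lambda_3^2=2-2\cos(q_1+q_2)$,
$$\langle\lambda_1\lambda_2\lambda_3^2\rangle\to\frac{256}{9\pi^2}.$$
For the other average it suffices, by the symmetry $q\mapsto-q$, to consider the triangle $q_j>0$, $\sum q_j=2\pi$. There $\lambda_1\lambda_2\lambda_3=2\sum\sin q_j$, and each $q_j$ has the density $(2\pi-q)/(2\pi^2)$. Hence
$$\langle\lambda_1\lambda_2\lambda_3\rangle\to\frac6\pi .$$

Take $m=(M^2-6s_*)^{1/2}$ and $b=27\pi m/(128\omega)=O(1)$. By \eqref{8.1}, $\E\xi^2=O(\omega^{-4})$. Since $\xi$ lies in the second Wiener chaos, its $L^4$ norm is $O(\omega^{-2})$ as well. The moments of $\zeta+\xi$ therefore satisfy, in the limit $n\to\infty$,
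$$m_2=s_*+\E\xi^2,\qquad m_3=3\E P\xi+O(\omega^{-6}),\qquad m_4=3s_*^2+O(\omega^{-5}).$$
We have $U(m)=-M^4/4+9s_*^2$ and $U''(m)=\omega^2-18s_*$. So the bound of Lemma~\ref{lem:control} becomes
\begin{align*}
&2\mathcal K+U(m)+U''(m)m_2+2m\,m_3+\tfrac12(m_4+3m_2^2)\\
&\qquad=-\frac{M^4}4+2\omega^2s_*-6s_*^2+\frac{128\,b^2}{9\pi^2\omega^2}-\frac{6mb}{\pi\omega^3}+O(\omega^{-5})\\
&\qquad=E_*-\frac{3c_*^2}{2\omega^2}-\frac{81\,m^2}{128\,\omega^4}+O(\omega^{-5}).
\end{align*}
Finally, $m^2=\omega^2/2+O(1/\omega)$.
\end{proof}

\subsection{States with small mean}

We need the lowest eigenvalues $\mathcal E(W)$ of two operators $-\frac12c_*^2\,d^2/da^2+W$ on $\R$. For a polynomial potential with nondegenerate minima, the Rayleigh--Schr\"odinger series at the wells is an asymptotic series for the lowest eigenvalue in the semiclassical limit (Simon \cite{sim}). After a dilation, this gives, as $R,\omega\to\infty$,
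\begin{align}
\mathcal E\big(-\tfrac12Ra^2+\tfrac14a^4\big)&=-\frac{R^2}4+\frac{c_*}2\sqrt{2R}-\frac{c_*^2}{4R}+o(R^{-1}),\label{8.2}\\
\mathcal E\big(\tfrac12\omega^2a^2+\tfrac38a^4\big)&=\frac{c_*\omega}2+\frac{9c_*^2}{32\omega^2}+o(\omega^{-2}).\label{8.3}
\end{align}
In \eqref{8.2}, the quartic term at a well contributes $3c_*^2/(32R)$, and the cubic term contributes $-11c_*^2/(32R)$ at second order. By \eqref{2.1}, $K(\psi)+\int Wd\nu_\psi\ge\mathcal E(W)$ for every state $\psi$.

\begin{proposition}\label{pro:small}
Uniformly in $n$ and in all pairs with $|m|\le M/50$,
$$F(\psi,\psi')\ge E_*-\frac{107c_*^2}{64}\,\omega^{-2}-o(\omega^{-2}).$$
\end{proposition}

\begin{proof}
We may assume that $F\le E_*$ and $m_2'\le m_2$.

\step1{One of the chains is concentrated}
With $\gamma=m+\theta+\theta'$, we have
$$\tfrac14\E(\gamma^2-M^2)^2\le F+M^4/4\le c_*\omega .$$
In the expansion of $\gamma^2$, the term $2\theta\theta'$ is orthogonal to all functions of $\theta$ alone or of $\theta'$ alone. Hence $m_2m_2'\le\frac14\operatorname{Var}(\gamma^2)\le c_*\omega$. Also $m^2+m_2+m_2'=M^2+O(\sqrt\omega)$, so that $m_2\ge M^2/4$. Therefore
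\begin{equation}\label{8.4}
m_2'\le8c_*/\omega .
\end{equation}

\step2{The other chain}
Put $R=M^2-3m_2'$ and $\varphi=m+\theta$. Then \eqref{7.1} reads
$$F=K(\psi)+\E\big(-\tfrac12R\varphi^2+\tfrac14\varphi^4\big)+K(\psi')-\tfrac12M^2m_2'+m\,m_3'+\tfrac14m_4'.$$
Apply \eqref{8.2} to the first two terms. By \eqref{8.4}, $\sqrt{2R}=\omega-3m_2'/\omega+o(\omega^{-2})$. With
$$D=K(\psi')+\tfrac12\omega^2m_2'-\tfrac12c_*\omega,$$
we obtain
\begin{equation}\label{8.5}
F\ge E_*+D+m\,m_3'+\frac{m_4'}4-\frac94m_2'^2-\frac{3c_*m_2'}{2\omega}-\frac{c_*^2}{2\omega^2}-o(\omega^{-2}).
\end{equation}

\step3{The skewness cannot lower the energy enough}
By \eqref{2.2},
\begin{equation}\label{8.6}
D\ge\frac{c_*\omega}4\Big(\frac{m_2'}{s_*}+\frac{s_*}{m_2'}-2\Big)+\frac{c_*^2m_3'^2}{8m_2'^2m_4'}.
\end{equation}
The hypothesis on $m$ and \eqref{8.4} give $m^2\le c_*^2/(64m_2'^2)$. Thus \eqref{8.6} and the inequality between the arithmetic and geometric means yield
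$$\tfrac12D+m\,m_3'+\tfrac1{16}m_4'\ge0 .$$
So in \eqref{8.5} we may replace $D+m\,m_3'+m_4'/4$ by $\frac12(D+\frac38m_4')$. Since $F\le E_*$, it follows that $D=O(\omega^{-2})$. Then \eqref{8.6} gives $m_2'=s_*(1+o(1))$. By \eqref{8.3},
$$\tfrac12\big(D+\tfrac38m_4'\big)\ge\frac{9c_*^2}{64\omega^2}-o(\omega^{-2}).$$
Altogether, the coefficient of $c_*^2\omega^{-2}$ in \eqref{8.5} is at least
$$\frac9{64}-\frac9{16}-\frac34-\frac12=-\frac{107}{64}.\qedhere$$
\end{proof}

\section{Proofs of the theorems in Section 4}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Adding a constant to $U$ changes $\hat f$ and $\Psi_n(U)$ by that constant, so we may assume $U\ge0$. By Propositions~\ref{pro:upper} and \ref{pro:lower}, for all $n$ and $n'$,
$$\Big(\frac n{n+1}\Big)^2\Psi_n(U)\le\liminf_{T\to0}\hat f\le\limsup_{T\to0}\hat f\le\Psi_{n'}(U).$$
Hence $\Psi_n(U)$ converges to its infimum, and $\hat f$ has the same limit. Now use \eqref{5.1}.
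\end{proof}

Put $\mathcal D(\eta)=\Psi(\tau,0)-\Psi(\tau,\eta)$. This function is convex and vanishes at $0$. When convex functions converge pointwise, the limit points of their one-sided derivatives lie between the one-sided derivatives of the limit. By Theorem~\ref{thm:1} and \eqref{4.1}, for $\eta>0$ every limit point of $g^{1/6}T^{-1/3}\bar\Gamma$ as $T\to0$ therefore lies in
\begin{equation}\label{9.1}
\big[\,\mathcal D(\eta)/\eta,\ \mathcal D(2\eta)/\eta\,\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Letting $n\to\infty$ in Proposition~\ref{pro:square} gives (i). By \eqref{9.1}, $\bar\Gamma$ is then comparable with $g^{-1/6}T^{1/3}\eta/(1+\tau_+)$ for small $T$. Since $h=\eta g^{1/2}T$, this is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The difference between the coefficients in Propositions~\ref{pro:trial} and \ref{pro:small} is
$$\frac{3c_*^2}2+\frac{81}{256}-\frac{107c_*^2}{64}=\frac{81}{256}-\frac{11}{4\pi^2}.$$
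It is positive, because $81\pi^2>704$. This proves (i) for large $M=\sqrt{|\tau|}$.

By (i), for large $n$ every pair whose energy at $\eta=0$ is sufficiently close to $\Psi_n(\tau,0)$ has $|m|>M/50$. Reflecting both states if necessary, we may assume $m\eta\ge0$. Using these pairs as trial states gives $\Psi_n(\tau,\eta)\le\Psi_n(\tau,0)-M|\eta|/50$, and (ii) follows. Finally, $\sqrt{|\kappa|/g}=Mg^{-1/6}T^{1/3}$, so (iii) follows from (ii) and \eqref{9.1}.
\end{proof}

\end{document}
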